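\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{NotationDiscussion}[Theorem]{Notation and Discussion}
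\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@Theorem
\makeatother

\begin{document}

\title{Behrend function and Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020 {\em Mathematics Subject Classification}.
Primary 13A30. Secondary 13B22, 13D40, 14B05, 14C17, 14N35, 52B20.}

\begin{abstract}
We bound the Behrend function of an arbitrary affine scheme over the complex numbers by one value of its Hilbert function, independently of the number of variables. In particular, the largest Behrend number of a fat point of length $\ell$ is $\exp(\Theta(\sqrt{\ell}))$, although the multiplicity of its ideal can be $2^{\ell-1}$. The largest number of Rees valuations of an ideal of colength $\ell$ has the same order of growth. These results come from a B\'ezout theorem for normal cones in which the square root of the Hilbert function replaces the number of variables. This theorem also gives an effective Nullstellensatz and a bound for virtual counts. The proof combines the deformation to the normal cone with generic initial ideals and lattice paths.
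\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Behrend \cite{Beh} attached to every scheme $X$ of finite type over $\bC$ an integer valued constructible function $\nu_X$. When $X$ is projective and carries a symmetric obstruction theory, he proved that
\[
\deg [X]^{\mathrm{vir}}=\chi(X,\nu_X),
\]
the Euler characteristic of $X$ weighted by $\nu_X$. The function is built from the components of a normal cone of $X$. For a \emph{fat point}, that is, the spectrum of a finite local $\bC$-algebra, it is a single positive integer, the \emph{Behrend number}. This is the sum of the multiplicities of the components of the cone.

The systematic study of Behrend numbers began with Graffeo and Ricolfi \cite{GR}, who computed them for several families of planar fat points. Their examples show that the Behrend number, which equals the length for complete intersections, can in general be smaller or larger than the length. Polini, Sammartano and Ulrich \cite{PSU} expressed it through Rees valuations and residue field degrees, and made this explicit for zero-dimensional monomial ideals in any number of variables; see also \cite{Rez}. These formulas leave open how many terms they have and how large the terms can be. Thus they do not answer the basic question: \emph{how large can the Behrend number be, compared with the length?}

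The available upper bounds pass through the Hilbert--Samuel multiplicity. If $I$ has colength $\ell$ and is primary to the maximal ideal $\m$ of the origin in $\bA^n$, then the Behrend number $\nu_I$ of the associated fat point satisfies
\[
\nu_I\le e(I)\le n!\,\ell
\]
by the associativity formula and Lech's inequality \cite{Lech}. Also, every fat point of length $\ell$ is cut out by quadrics in $\bA^{\ell-1}$, whence $\nu_I\le 2^{\ell-1}$. No bound on the multiplicity can improve on this, as $e(\m^2)=2^{\ell-1}$ in $\ell-1$ variables.

In this paper we determine the true order of growth. We obtain it as a special case of a bound for arbitrary schemes, of any dimension.

\subsection*{Main results}
Let $M(\ell)$ be the largest Behrend number of a fat point of length at most $\ell$. Let $\rho(\ell)$ be the largest number of Rees valuations of an $\m$-primary ideal of colength at most $\ell$. In both cases the number of variables is arbitrary. We prove (Theorem~\ref{ThmGrowth}) that, for all large $\ell$,
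\[
\exp\big(\sqrt{\ell}\,\big)\;\le\;\rho(\ell)\;\le\;M(\ell)\;\le\;\exp\big(2\pi\sqrt{\ell/3}\,\big).
\]
The upper bound holds for every $\ell$. We do not determine the best constant in the exponent.

Now let $I\subset R=\bC[x_1,\ldots,x_N]$ be any proper ideal, generated in degrees at most $2d$, and let $X=\Spec(R/I)$. Let $h$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $2d$. Denote by $m_i$ the multiplicities of the components of the normal cone of $X$, and by $Z_i\subset X$ their images. Our main result (Theorem~\ref{ThmMain}) states that
\[
\sum_i m_i\deg Z_i\;\le\;\exp\big(2\pi\sqrt{h/3}\,\big)
\qquad\text{and}\qquad
|\nu_X(p)|\;\le\;\exp\big(6\sqrt h\,\big)\quad\text{for all } p\in X .
\]
Both estimates are optimal up to the constant in the exponent. For a fat point one has $h\le \ell$.

\subsection*{B\'ezout's theorem without the number of variables}
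The $Z_i$ are the distinguished varieties of Fulton and MacPherson. For an ideal generated by quadrics, the refined B\'ezout theorem bounds $\sum m_i\deg Z_i$ by $2^N$; see \cite[Chapter 12]{Ful} and \cite{EL}. Since $h\le\binom{N+2}{2}$, our estimate is never worse than $2^{O(N)}$. It is subexponential in $N$ whenever $h=o(N^2)$, that is, for systems containing almost all quadrics. Following Ein and Lazarsfeld \cite{EL}, we deduce an effective Nullstellensatz with exponent $\exp(O(\sqrt h))$ (Corollary~\ref{CorNull}). We also obtain a bound of the same form for the virtual count of a projective scheme (Corollary~\ref{CorProj}).

The square root of the Hilbert function already occurs in the bound proposed by Eisenbud, Green and Harris \cite{EGH} for the degree of a finite intersection of quadrics. That bound concerns the length of the scheme and carries no information on its normal cone.

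\subsection*{The method}
The multiplicity $e(I)$ is computed by a general linear projection of the normal cone, and so it counts every component with its degree. This degree is what makes $e(I)$ exponentially large. We use special projections instead. The tangent space to a component of the cone gives a space of quadrics of codimension less than $h$. Its generic initial ideal is described by a partition into distinct parts, and this partition selects a sparse projection that is generically finite on the component. There are only $\exp(O(\sqrt h))$ such partitions, and each projection has degree $\exp(O(\sqrt h))$.

The idea that about $\sqrt{h}$ general linear forms control such a space of quadrics comes from the theorem of Eakin and Sathaye \cite{ES} and from Caviglia's proof of it by hyperplane restriction \cite{Cav}. The toric varieties that arise are symmetric ladder determinantal varieties. The use of lattice paths to find their degrees is classical; see \cite{Conca,CNPY}.

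\subsection*{Organization of the paper}
Section~\ref{SecCycle} collects what we need about the Behrend cycle and about polar degrees. Section~\ref{SecShapes} computes the polar degrees of the toric varieties attached to partitions. Section~\ref{SecMain} compares them with the normal cone and proves the main result. Section~\ref{SecRees} gives the applications and the examples showing sharpness.

\section{The Behrend cycle and polar degrees}\label{SecCycle}

In this section we fix the notation, reduce to ideals generated by quadrics, and recall how Euler obstructions are controlled by counting critical points. Throughout, $R=\bC[x_1,\ldots,x_N]$, the ideal $I\subset R$ is proper, and $X=\Spec(R/I)$. We write $R_{\le s}$ for the space of polynomials of degree at most $s$, and
\[
H_I(s)=\dim R_{\le s}/(I\cap R_{\le s}).
\]

\begin{NotationDiscussion}\label{NotCone}
Let $\cD=\Spec R[\eps,I\eps^{-1}]$ be the spectrum of the extended Rees algebra. It is a variety of dimension $N+1$. The open set $\eps\neq0$ is $\bA^N\times\bC^*$, and the divisor $\eps=0$ is the normal cone $\Spec\gr_I(R)$. Let $C_i$ be the irreducible components of the cone, all of dimension $N$. Let $m_i$ be their multiplicities and $Z_i\subset X$ their images. By \cite[Section 1]{Beh}, the \emph{Behrend cycle} $\sum_i(-1)^{\dim Z_i}m_i[Z_i]$ does not depend on the embedding of $X$, and
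\begin{equation}\label{EqNu}
\nu_X=\sum_i(-1)^{\dim Z_i}\,m_i\Eu_{Z_i},
\end{equation}
where $\Eu$ is the local Euler obstruction. There is no cancellation in the cycle, so $\sum m_i$ is also independent of the embedding.

Let $\overline{\cD}$ be the normalization of $\cD$. For a prime divisor $E\subset\overline{\cD}$ lying over $C_i$, let $e_E$ be the order of $\eps$ along $E$, and let $f_E=[\bC(E):\bC(C_i)]$. Then
\begin{equation}\label{EqLength}
m_i=\sum_{E\to C_i}e_E\,f_E
\end{equation}
by \cite[Example 1.2.3]{Ful}; this is the length formula of \cite[Section 2]{PSU}. If $I\ne0$, the divisors $E$ correspond bijectively to the Rees valuations $v$ of $I$, and $e_E=v(I)$.
\end{NotationDiscussion}

\begin{Lemma}\label{LemQuadrics}
Assume that $I$ is generated in degrees at most $2d$, and let $h=H_I(2d)$. There is a closed embedding $X\subset\bA^{N'}$ with $N'<h$ whose ideal $I'$ is generated in degrees at most $2$, contains no nonzero polynomial of degree at most $1$, and satisfies $H_{I'}(2)=h$.

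In this embedding, a subvariety $Z\subset X$ has degree $d^{\dim Z}\deg Z$. If $d=1$, the embedding is the inclusion of $X$ in its affine span.
\end{Lemma}

\begin{proof}
Embed $\bA^N$ by the monomials $u$ of degrees $1,\ldots,d$, with coordinates $y_u$. The ideal of the image is generated by the polynomials $y_{ux_a}-y_uy_{x_a}$. The polynomials of degree at most $2$ in the $y_u$ restrict onto $R_{\le2d}$. Hence the ideal of $X$ is generated in degrees at most $2$, and its Hilbert function at $2$ is $h$. This embedding extends to the $d$-uple embedding of $\bP^N$, which gives the formula for degrees.

Now replace the ambient space by the affine span of $X$. This preserves all of the above, and $N'+1=H_{I'}(1)\le h$.
\end{proof}

\begin{NotationDiscussion}\label{NotPolar}
Let $g_0,\ldots,g_r$ be holomorphic functions on a complex manifold $Y$. We call a point a \emph{Morse point} of $(g_0;g_1,\ldots,g_r)$ if
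\begin{itemize}
\item $g_1,\ldots,g_r$ vanish there and have independent differentials, and
\item the restriction of $g_0$ to their zero locus has a nondegenerate critical point there.
\end{itemize}
The second condition is empty if $r=\dim Y$. Morse points are the simple solutions of the Lagrange multiplier equations. By the implicit function theorem, they persist under small perturbations of the functions.

Let $Z$ be a reduced closed subscheme of an affine space, of pure dimension $j$. For $0\le k\le j$, the \emph{polar degree} $\gamma_k(Z)$ is the number of Morse points on $Z_{\reg}$ of a general tuple $(g_0;g_1,\ldots,g_{j-k})$ of affine-linear functions. Thus $\gamma_0(Z)=\deg Z$. These numbers do not change if we pass to the affine span of $Z$, or to a general linear section of $Z$ of dimension at least $k$. We use four facts.
\begin{enumerate}[(P1)]
\item The Morse points of a general tuple lie in any prescribed dense open subset of $Z_{\reg}$. This follows from Bertini's theorem and a dimension count on the conormal variety.
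\item Every tuple $(g_0;g_1,\ldots,g_{j-k})$ of affine-linear functions has at most $\gamma_k(Z)$ Morse points on $Z_{\reg}$. This follows from persistence.
\item One has $\chi(Z,\Eu_Z)=\sum_{k=0}^j(-1)^k\gamma_k(Z)$. This is the formula of Seade, Tib\u{a}r and Verjovsky \cite{STV}. For smooth $Z$, the left side is $\chi(Z)$.
\item One has $|\Eu_Z(p)|\le\sum_{k=0}^j\gamma_k(Z)$ for every $p\in Z$.
\end{enumerate}
To see (P4), we may assume $j>0$. Let $P_k$ be the closure of the critical locus of a general linear map $Z_{\reg}\to\bA^{j-k+1}$. L\^e and Teissier \cite{LT} proved that
\[
\Eu_Z(p)=\sum_{k=0}^{j-1}(-1)^k\operatorname{mult}_pP_k .
\]
We have $\operatorname{mult}_pP_k\le\deg P_k$, and $\deg P_k$ is a bidegree of the affine conormal variety of $Z$. This bidegree equals $\gamma_k(Z)$ by a theorem of Maxim, Rodriguez, Wang and Wu \cite{MRWW}.
\end{NotationDiscussion}

\section{Shifted shapes and their toric varieties}\label{SecShapes}

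In this section we compute the polar degrees of the varieties that will serve as models for the components of the normal cone. The point is that the answer does not involve $N$.

\begin{NotationDiscussion}\label{NotShapes}
A \emph{cell} is a pair of integers $(a,b)$ with $1\le a\le b$; it lies in row $a$ and column $b$. We order cells componentwise. A \emph{shape} is a finite set of cells that is closed under passing to smaller cells. The rows of a shape are $\{(a,b):a\le b\le c_a\}$ for $a=1,\ldots,r$, where $c_1\ge\cdots\ge c_r\ge r$. Their lengths are strictly decreasing. So shapes with $n$ cells correspond to partitions of $n$ into distinct parts, and $r\le\sqrt{2n}$.

Taking maximal elements gives a bijection between the shapes contained in a shape $\kappa$ and the antichains $\alpha\subset\kappa$, including the empty one. Let $\supp\alpha$ be the set of integers that occur in the cells of $\alpha$, and let $s(\alpha)=|\supp\alpha|$. An antichain meets each row at most once, so
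\begin{equation}\label{EqSupport}
s(\alpha)\le2\sqrt{2|\kappa|}.
\end{equation}

If all columns of $\kappa$ are at most $N$, we set
\[
U_\kappa=R_{\le1}\oplus\operatorname{span}\{x_ax_b:(a,b)\in\kappa\}.
\]
Let $\Pi_\kappa\subset\bR^N$ be the convex hull of the exponent vectors of the monomials in $U_\kappa$. The nonconstant ones among these monomials define a closed embedding of $\bA^N$ in an affine space, whose image we call $T_\kappa$. The affine-linear functions restrict to $T_\kappa\cong\bA^N$ as the elements of $U_\kappa$.
\end{NotationDiscussion}

We write $\Vol$ for the normalized lattice volume.

\begin{Lemma}\label{LemVolume}
$\Vol(\Pi_\kappa)$ is the number of antichains in $\kappa$.
\end{Lemma}

\begin{proof}
Adjoin a row by setting $\widehat\kappa=\kappa\cup\{(0,b):0\le b\le N\}$. This set is still closed under passing to smaller pairs $0\le a\le b$. Let $\be_1,\ldots,\be_N$ be the standard basis and $\be_0=0$. Then $\Pi_\kappa$ is the convex hull of the vectors $\be_a+\be_b$ with $(a,b)\in\widehat\kappa$.

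A \emph{path} is a sequence in $\widehat\kappa$ that starts at $(0,N)$, ends at some $(r,r)$, and at each step either raises the row or lowers the column by one. It has $N$ steps. Up to sign and order, the differences of consecutive vectors are the $\be_a-\be_{a-1}$ for $1\le a\le N$. Hence the vectors of a path span a simplex of volume $1$. Recording the column $c_a$ at which a path enters row $a$ gives a bijection between paths and shapes contained in $\kappa$. It remains to show that these simplices cover $\Pi_\kappa$ and have disjoint interiors.

Write a point of $\Pi_\kappa$ as a convex combination $\sum t_{ab}(\be_a+\be_b)$ over $\widehat\kappa$, with $\sum t_{ab}(b-a)^2$ as large as possible. Suppose that $(a,b)$ and $(a',b')$ both occur, with $a<a'$ and $b<b'$. The pairs
\[
(a,b')\qquad\text{and}\qquad\big(\min\{a',b\},\max\{a',b\}\big)
\]
are at most $(a',b')$, so they lie in $\widehat\kappa$. Their vectors have the same sum as those of $(a,b)$ and $(a',b')$. Moving a weight $t>0$ to them increases our quantity by $2t(a'-a)(b'-b)$, a contradiction. Thus the intervals $[a,b]$ that occur are nested. They lie on a path: to pass from one interval to the next smaller one, first lower the column and then raise the row. So the simplices cover $\Pi_\kappa$.

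Finally, a point has only one representation by nested intervals. Indeed, the point determines the measure $\sum t_{ab}(\delta_a+\delta_b)$ of mass $2$ on $\{0,\ldots,N\}$. A nested representation must pair the mass of this measure, read from the left, with its mass read from the right. Hence the interiors are disjoint.
\end{proof}

\begin{Proposition}\label{PropPolar}
For $0\le k\le N$ we have
\[
\gamma_k(T_\kappa)=\sum_{\alpha}\binom{s(\alpha)}{k},
\]
where $\alpha$ ranges over the antichains in $\kappa$.
\end{Proposition}

\begin{proof}
Let $Y_k\subset\bA^N$ be the zero locus of $c=N-k$ general elements of $U_\kappa$. This is a general linear section of $T_\kappa$, and it is smooth. We claim that
\begin{equation}\label{EqChi}
\chi(Y_k)=(-1)^k\sum_\alpha\binom{s(\alpha)-1}{k},
\end{equation}
where $\binom{-1}{k}=(-1)^k$. For $k=N$ both sides are $1$, because $s(\alpha)\le N$. Assume that $c\ge1$.

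Decompose $\bA^N$ into the tori $(\bC^*)^S$ for $S\subset\{1,\ldots,N\}$. On such a torus, the equations of $Y_k$ are general with Newton polytope $\Pi_\kappa\cap\bR^S$, which has dimension $|S|$. By Khovanskii's formula \cite{Kho}, the Euler characteristic of their zero locus is $0$ if $|S|<c$, and otherwise it is
\[
(-1)^{|S|-c}\binom{|S|-1}{c-1}\Vol(\Pi_\kappa\cap\bR^S).
\]
In both cases, the factor in front of the volume is the coefficient of $u^{|S|-c}$ in $(1+u)^{-c}$. After relabeling, $\kappa\cap(S\times S)$ is a shape. So by Lemma~\ref{LemVolume}, the volume is the number of antichains $\alpha\subset\kappa$ with $\supp\alpha\subset S$.

We now sum over $S$ for a fixed antichain $\alpha$. Its contribution to $\chi(Y_k)$ is the coefficient of $u^{N-c}=u^k$ in
\[
(1+u)^{N-s(\alpha)}(1+u)^{-c}=(1+u)^{k-s(\alpha)} .
\]
This coefficient is $\binom{k-s(\alpha)}{k}=(-1)^k\binom{s(\alpha)-1}{k}$, which proves \eqref{EqChi}.

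By (P3), we have $\gamma_k(T_\kappa)=(-1)^k\big(\chi(Y_k)-\chi(Y_{k-1})\big)$, with $Y_{-1}=\emptyset$. The assertion follows from \eqref{EqChi} and Pascal's rule.
\end{proof}

\begin{Lemma}\label{LemCount}
For $n\ge1$, there are at most $\exp\big(\pi\sqrt{n/3}\,\big)$ shapes with at most $n$ cells.
\end{Lemma}

\begin{proof}
For $t>0$, their number is at most $e^{nt}\prod_{i\ge1}(1+e^{-it})$. The logarithm of the product is at most $\int_0^\infty\log(1+e^{-xt})\,dx=\pi^2/(12t)$. Take $t=\pi/\sqrt{12n}$.
\end{proof}

\section{The normal cone of an ideal generated by quadrics}\label{SecMain}

This section contains the proof of the main result. We first attach a shape to each component of the normal cone. We then show that the toric variety of a shape accounts for all the components with that shape at once, multiplicities included.

\begin{NotationDiscussion}\label{NotType}
We use Notation~\ref{NotCone}. Assume that $I$ is generated by $W=I\cap R_{\le2}$ and that $I\cap R_{\le1}=0$. Set $h=H_I(2)$. The algebra of $\cD$ is generated over $R[\eps]$ by $W\eps^{-1}$. Hence $\cD$ is a closed subvariety of $\bA^N\times W^*\times\bA^1$. For $q\in W$, we write $y(q)=q/\eps$ for the corresponding linear function on $W^*$.

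Fix a component $C_i$, and let $j=\dim Z_i$. Choose a smooth point of $C_i$ that maps to a smooth point of $Z_i$ and at which $C_i\to Z_i$ is a submersion. The tangent space to the fiber at this point is a subspace of $W^*$ of dimension $N-j$. Let $W_i\subset W$ be its annihilator.

Taking the quadratic part of a polynomial is injective on $W$, since $I\cap R_{\le1}=0$. So the image $\overline{W}_i$ of $W_i$ in the space of quadratic forms has codimension
\[
h+(N-j)-(N+1)=h-1-j .
\]
Fix a term order with $x_1<\cdots<x_N$. Make a linear change of coordinates that is general for each of the finitely many spaces $\overline{W}_i$. Generic initial ideals are strongly stable in characteristic zero \cite[Theorems 15.18, 15.20 and 15.23]{Eis}. Thus the leading monomials of $\overline{W}_i$ are closed under raising indices. The remaining monomials $x_ax_b$ form a shape $\kappa_i$, which we call the \emph{shape of} $C_i$. We have
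\begin{equation}\label{EqComplement}
|\kappa_i|=h-1-\dim Z_i\qquad\text{and}\qquad R_{\le2}=W_i\oplus U_{\kappa_i}.
\end{equation}
\end{NotationDiscussion}

\begin{Lemma}\label{LemDominant}
Let $\kappa=\kappa_i$ and let $q_1,\ldots,q_c$ be a basis of $W\cap U_\kappa$. Then $c=N-\dim Z_i$, and the map $C_i\to Z_i\times\bA^c$ given by the projection and by $y(q_1),\ldots,y(q_c)$ is dominant and generically finite.
\end{Lemma}

\begin{proof}
Since $W_i\subset W$, equation \eqref{EqComplement} gives $W=W_i\oplus(W\cap U_\kappa)$. This proves the value of $c$. It also shows that $y(q_1),\ldots,y(q_c)$ restrict to coordinates on the annihilator of $W_i$ in $W^*$. That annihilator is the tangent space to the fiber at the chosen point, so the map is \'etale there.
\end{proof}

Note that $q_1,\ldots,q_c$ depend only on $\kappa$, and not on the component.

\begin{Proposition}\label{PropCompare}
In the setting of Notation~$\ref{NotType}$, let $\kappa$ be the shape of some component and let $j=h-1-|\kappa|$. For $0\le k\le j$ we have
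\[
\sum_{i:\ \kappa_i=\kappa}m_i\,\gamma_k(Z_i)\;\le\;\gamma_k(T_\kappa).
\]
\end{Proposition}

\begin{proof}
In this proof, $i$ ranges over the components of shape $\kappa$, and $E$ ranges over the prime divisors of $\overline{\cD}$ lying over them. Let $q_1,\ldots,q_c$ be as in Lemma~\ref{LemDominant}, so $c=N-j$, and write $y=(y(q_1),\ldots,y(q_c))$. For $E$ over $C_i$, the induced map $\psi_E:E\to Z_i\times\bA^c$ is dominant and generically finite, of degree at least $f_E$.

The variety $\overline{\cD}$ is normal, so it is smooth in codimension one. We can therefore choose a dense open set $\Omega_i\subset(Z_i)_{\reg}\times\bA^c$ with the following properties, for every $E$ over $C_i$:
\begin{itemize}
\item $\psi_E$ is finite and \'etale over $\Omega_i$;
\item $\overline{\cD}$ is smooth along $\psi_E^{-1}(\Omega_i)$, and no other component of $\{\eps=0\}$ meets this set.
\end{itemize}
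Choose $\eta\in\bA^c$ so that $Z_i^\circ=\{z:(z,\eta)\in\Omega_i\}$ is nonempty for every $i$. By (P1), we can choose $g_0,\ldots,g_{j-k}\in R_{\le1}$ so that the tuple $g=(g_0;g_1,\ldots,g_{j-k})$ has $\gamma_k(Z_i)$ Morse points on $Z_i^\circ$, for every $i$.

Let $z\in Z_i^\circ$ be one of these Morse points, and let $\zeta\in E$ be a point with $\psi_E(\zeta)=(z,\eta)$. Pick linear functions $w=(w_1,\ldots,w_j)$ on $\bA^N$ that are local coordinates on $Z_i$ at $z$. Near $\zeta$ we can write $\eps=\tau^{e_E}$, where $\tau$ is a local analytic equation of $E$. Since $\psi_E$ is \'etale at $\zeta$, the functions $(w,y,\tau)$ are local analytic coordinates on $\overline{\cD}$. The slice $y=\eta$ has coordinates $(w,\tau)$. Denote its projection to $\bA^N$ by $x(w,\tau)$.

For $\tau=0$, the map $w\mapsto x(w,0)$ is a local parametrization of $Z_i$. Now fix a small $\tau\neq0$. The fiber of $\overline{\cD}$ over $\eps=\tau^{e_E}$ is $\bA^N$, and $(w,q_1/\eps,\ldots,q_c/\eps)$ are local coordinates on it. Hence $w\mapsto x(w,\tau)$ parametrizes an open subset of
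\[
Y_\eps=\{q_1=\eps\eta_1,\ \ldots,\ q_c=\eps\eta_c\}\subset\bA^N,
\]
along which $dq_1,\ldots,dq_c$ are independent. The functions $g_s(x(w,\tau))$ are small perturbations of the functions $g_s(x(w,0))$. So $g$ has a Morse point on this open subset, and as a point of $\overline{\cD}$ it tends to $\zeta$ when $\tau\to0$.

Fix a small $\eps\ne0$. Each $\zeta$ yields $e_E$ Morse points, one for each $e_E$-th root $\tau$ of $\eps$. The points $\zeta$ are finite in number and distinct. So all the Morse points obtained are distinct in $\overline{\cD}$, and hence in the fiber $\bA^N$ over $\eps$. By \eqref{EqLength}, their number is
\[
\sum_i\gamma_k(Z_i)\sum_{E\to C_i}e_E\deg\psi_E\;\ge\;\sum_i m_i\,\gamma_k(Z_i).
\]
They are Morse points on $\bA^N$ of the tuple
\[
(g_0;\ g_1,\ldots,g_{j-k},\ q_1-\eps\eta_1,\ldots,q_c-\eps\eta_c).
\]
This tuple has $N-k$ constraints, and all its members lie in $U_\kappa$. The assertion follows from (P2) applied to $T_\kappa$.
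\end{proof}

Let $\beta(n)$ be the number of pairs of shapes $\mu\subset\kappa$ with $|\kappa|=n$.

\begin{Corollary}\label{CorQuadrics}
If $I$ is generated in degrees at most $2$ and $h=H_I(2)$, then
\[
\sum_{\dim Z_i=j}m_i\deg Z_i\le\beta(h-1-j)
\qquad\text{and}\qquad
\sum_i m_i\sum_k\gamma_k(Z_i)\le\exp\big(6\sqrt h\,\big).
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{LemQuadrics} with $d=1$, we may assume that $I\cap R_{\le1}=0$. Propositions~\ref{PropCompare} and~\ref{PropPolar} give
\[
\sum_{\dim Z_i=j}m_i\,\gamma_k(Z_i)\;\le\;\sum_{|\kappa|=h-1-j}\ \sum_{\alpha\subset\kappa}\binom{s(\alpha)}{k},
\]
where $\alpha$ ranges over antichains. The case $k=0$ is the first inequality.

For the second, sum over $j$ and $k$. By Lemma~\ref{LemCount} there are at most $\exp(2\pi\sqrt{h/3})$ pairs $(\kappa,\alpha)$. By \eqref{EqSupport} each contributes at most $2^{s(\alpha)}\le4^{\sqrt{2h}}$. Finally, $2\pi/\sqrt3+\sqrt2\log4<6$.
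\end{proof}

We can now prove the main result.

\begin{Theorem}\label{ThmMain}
Let $I\subset\bC[x_1,\ldots,x_N]$ be a proper ideal generated in degrees at most $2d$, and let $h=H_I(2d)$. With Notation~$\ref{NotCone}$, the following hold.
\begin{enumerate}[$(a)$]
\item For every $j\le\dim X$, one has $\displaystyle\sum_{\dim Z_i=j}m_i\deg Z_i\le\beta(h-1-j)$. In particular,
\[
\sum_i m_i\deg Z_i\;\le\;\exp\big(2\pi\sqrt{h/3}\,\big).
\]
\item For every $p\in X(\bC)$, one has $|\nu_X(p)|\le\exp(6\sqrt h)$.
\item One has $|\chi(X,\nu_X)|\le\exp(6\sqrt h)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Pass to the embedding of Lemma~\ref{LemQuadrics}. This preserves the Behrend cycle and $h$, and it does not decrease degrees. Part (a) then follows from Corollary~\ref{CorQuadrics} and Lemma~\ref{LemCount}. Parts (b) and (c) follow from Corollary~\ref{CorQuadrics} and \eqref{EqNu}, using (P4) and (P3) respectively.
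\end{proof}

\begin{Corollary}\label{CorProj}
Let $X\subset\bP^N$ be a nonempty closed subscheme cut out by forms of degree $2d$. Let $h$ be the dimension of the degree $2d$ part of its homogeneous coordinate ring. Then
\[
|\chi(X,\nu_X)|\le(\dim X+1)\exp\big(6\sqrt h\,\big).
\]
If $X$ carries a symmetric obstruction theory, the same bound holds for $|\deg[X]^{\mathrm{vir}}|$.
\end{Corollary}

\begin{proof}
After the $d$-uple embedding, we may assume that $d=1$. Let $Z$ be a variety of dimension $j$ in the Behrend cycle of $X$, and let $L_0,\ldots,L_j$ be general hyperplanes. Then $Z$ is the disjoint union of the sets $(Z\cap L_0\cap\cdots\cap L_{r-1})\setminus L_r$ for $0\le r\le j$. Each of them is a general linear section of the affine variety $Z\setminus L_r$. The Euler obstruction commutes with general hyperplane sections, so (P3) gives
\[
\chi(Z,\Eu_Z)=\sum_{k=0}^j(-1)^k(j+1-k)\,\gamma_k(Z\setminus L)
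\]
for a general hyperplane $L$.

The affine scheme $X\setminus L$ is defined by polynomials of degree at most $2$, and its Hilbert function at $2$ is at most $h$. Now apply Corollary~\ref{CorQuadrics} to it and use \eqref{EqNu}. The last assertion is Behrend's theorem \cite[Theorem 4.18]{Beh}.
\end{proof}

\section{Rees valuations and the growth of Behrend numbers}\label{SecRees}

We now apply Theorem~\ref{ThmMain} to Rees valuations and to fat points. We also show by examples that the square root cannot be improved.

\begin{Corollary}\label{CorNull}
Let $I\subset\bC[x_1,\ldots,x_N]$ be a nonzero proper ideal generated in degrees at most $2d$. Set $h=H_I(2d)$ and $B=\lfloor\exp(2\pi\sqrt{h/3})\rfloor$.
\begin{enumerate}[$(a)$]
\item One has $\sum_v v(I)\le B$, where $v$ ranges over the Rees valuations of $I$. In particular, $I$ has at most $B$ Rees valuations.
\item One has $\big(\sqrt I\,\big)^{hB}\subset I$.
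\end{enumerate}
\end{Corollary}

\begin{proof}
By \eqref{EqLength} we have $\sum_v v(I)\le\sum_i m_i$, so (a) follows from Theorem~\ref{ThmMain}(a).

Part (b) depends only on the ring $R/I$. By Lemma~\ref{LemQuadrics} we may assume that $N<h$; if the new ideal is zero, there is nothing to prove. Every Rees valuation satisfies $v(\sqrt I)\ge1$ and $v(I)\le B$. Hence $(\sqrt I)^{NB}$ lies in the integral closure of $I^N$. This integral closure is contained in $I$ by the Brian\c{c}on--Skoda theorem \cite[Theorem 13.3.3]{HS}.
\end{proof}

The exponent in (b) cannot be $\exp(o(\sqrt h))$. Indeed, the ideal
\[
(x_1^2,\ x_1-x_2^2,\ \ldots,\ x_{N-1}-x_N^2)
\]
has quotient ring $\bC[x_N]/(x_N^{2^N})$, while $h\le\binom{N+2}{2}$.

To produce Rees valuations we use a standard criterion. Let $I$ be an $\m$-primary ideal in $n$ variables, and let $v$ be a monomial valuation with positive integer weights in some linear coordinates. Suppose that $f_1,\ldots,f_n\in I$ have value $v(I)$ and algebraically independent initial forms. Then the residues of the $f_s/f_1$ with $s>1$ are algebraically independent. So the center of $v$ on the normalized blowup of $I$ is an exceptional divisor, and $v$ is a multiple of a Rees valuation of $I$.

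\begin{Example}[Monomial ideals]\label{ExMonomial}
Let $I=(x_1y_1,\ldots,x_ty_t)+\m^3$ in $2t$ variables. Its colength is $2t^2+2t+1$. Choose one variable from each pair $\{x_s,y_s\}$, give it weight $1$, and give the other weight $2$. Then $v(I)=3$. The criterion applies to the $t$ products $x_sy_s$ together with the cubes of the $t$ chosen variables. So $I$ has at least $2^t$ Rees valuations.

Thus the sum over Rees valuations in the monomial formula of \cite[Section 4]{PSU} can have $\exp(\Omega(\sqrt\ell))$ terms. A single term can be that large too: by \cite[Section 2]{PSU}, the ideal $(x_1^2,\ldots,x_t^2)+\m^3$, of colength $\binom{t+1}{2}+1$, has Behrend number $2^t$.
\end{Example}

The last ideal gives the constant $\sqrt2\log2=0.98\ldots$ in the exponent. Hyperplane arrangements give a larger one.

\begin{Example}[Ideals from hyperplane arrangements]\label{ExArrangement}
Let $2\le t\le D$. Let $\lambda_1,\ldots,\lambda_D$ be linear forms in $u_1,\ldots,u_t$ such that any $t$ of them are independent. In $\bC[u_1,\ldots,u_t,z_1,\ldots,z_D]$ consider
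\[
I=(\lambda_1z_1,\ldots,\lambda_Dz_D)+(z_1,\ldots,z_D)^2+\m^3 .
\]
The quotient has Hilbert function $\big(1,\ t+D,\ \binom{t+1}{2}+tD-D\big)$. So the colength of $I$ is $1+t+\binom{t+1}{2}+tD$.

Let $J\subset\{1,\ldots,D\}$ have $t-1$ elements. Complete the $\lambda_s$ with $s\in J$ to a basis of the span of $u_1,\ldots,u_t$ by a form $u$. In these coordinates define a monomial valuation by
\[
v(u)=2,\qquad v(\lambda_s)=v(z_s)=3\ \ (s\in J),\qquad v(z_s)=4\ \ (s\notin J).
\]
For $s\notin J$, the initial form of $\lambda_s$ is a nonzero multiple of $u$. It follows that $v(I)=6$. Up to scalars, the initial forms of value $6$ of elements of $I$ include
\[
u^3,\qquad z_s^2\ \text{ and }\ \lambda_sz_s\ \ (s\in J),\qquad uz_s\ \ (s\notin J).
\]
These are $t+D$ algebraically independent monomials, so $v$ is a Rees valuation. The set $J$ is recovered from the values $v(z_s)$. Hence $I$ has at least $\binom{D}{t-1}$ Rees valuations.
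\end{Example}

\begin{Theorem}\label{ThmGrowth}
A fat point of length $\ell$ has Behrend number at most $\beta(\ell-1)$. Moreover, for all sufficiently large $\ell$,
\[
\exp\big(\sqrt\ell\,\big)\;\le\;\rho(\ell)\;\le\;M(\ell)\;\le\;\exp\big(2\pi\sqrt{\ell/3}\,\big).
\]
The last two inequalities hold for every $\ell\ge1$.
\end{Theorem}

\begin{proof}
Let $I$ define a fat point of length $\ell$. For large $d$, it is generated in degrees at most $2d$, and $H_I(2d)=\ell$. Every $Z_i$ is the closed point, so $\nu_I=\sum m_i$. Theorem~\ref{ThmMain}(a) gives the bound $\beta(\ell-1)$ and the upper bound for $M(\ell)$. The inequality $\rho(\ell)\le M(\ell)$ follows from \eqref{EqLength}.

For the lower bound, take $D=5t$ in Example~\ref{ExArrangement}, with $t$ as large as possible subject to the colength $(11t^2+3t+2)/2$ being at most $\ell$. Then $t=\sqrt{2\ell/11}-O(1)$. By Stirling's formula,
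\[
\log\rho(\ell)\;\ge\;\log\binom{5t}{t-1}\;=\;\frac{5\log5-4\log4}{\sqrt{11/2}}\,\sqrt\ell-O(\log\ell).
\]
The coefficient of $\sqrt\ell$ is $1.066\ldots$, which exceeds $1$.
\end{proof}

Since $h\le\ell$ for a fat point, the same examples show that $\sqrt h$ is the correct order of the exponent in all three parts of Theorem~\ref{ThmMain}.

\begin{Remark}
One has $\beta(0)=1$, $\beta(1)=2$ and $\beta(2)=3$, so the bound $\beta(\ell-1)$ is attained by $\bC[x]/(x^\ell)$ for $\ell\le3$. We do not know whether $\log M(\ell)/\sqrt\ell$ converges. By the proof of Theorem~\ref{ThmGrowth}, its limit points lie between $1.06$ and $3.63$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Beh} K. Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. (2) \textbf{170} (2009), 1307--1338.

\bibitem{Cav} G. Caviglia, \emph{A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem}, Commutative Algebra, Lect. Notes Pure Appl. Math., vol. 244, Chapman \& Hall/CRC, 2006.

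\bibitem{Conca} A. Conca, \emph{Symmetric ladders}, Nagoya Math. J. \textbf{136} (1994), 35--56.

\bibitem{CNPY} A. Corso, U. Nagel, S. Petrovi\'c, and C. Yuen, \emph{Blow-up algebras, determinantal ideals, and Dedekind--Mertens-like formulas}, Forum Math. \textbf{29} (2017), 799--830.

\bibitem{ES} P. Eakin and A. Sathaye, \emph{Prestable ideals}, J. Algebra \textbf{41} (1976), 439--454.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. \textbf{137} (1999), 427--448.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math., vol. 150, Springer, 1995.

\bibitem{EGH} D. Eisenbud, M. Green, and J. Harris, \emph{Higher Castelnuovo theory}, Ast\'erisque \textbf{218} (1993), 187--202.

\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GR} M. Graffeo and A. T. Ricolfi, \emph{On the Behrend function and the blowup of some fat points}, Adv. Math. \textbf{415} (2023), 108896.

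\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser., vol. 336, Cambridge University Press, 2006.

\bibitem{Kho} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. (2) \textbf{114} (1981), 457--491.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{MRWW} L. G. Maxim, J. I. Rodriguez, B. Wang, and L. Wu, \emph{Linear optimization on varieties and Chern--Mather classes}, Adv. Math. \textbf{437} (2024), 109443.

\bibitem{PSU} C. Polini, A. Sammartano, and B. Ulrich, \emph{Behrend function and blowup algebras}, arXiv:2608.04713.

\bibitem{Rez} F. Rezaee, \emph{A quotient formula for the Behrend function}, arXiv:2611.18432.

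\bibitem{STV} J. Seade, M. Tib\u{a}r, and A. Verjovsky, \emph{Global Euler obstruction and polar invariants}, Math. Ann. \textbf{333} (2005), 393--403.

\end{thebibliography}

\end{document}
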